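\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfb}[1]{\textsf{#1}}
\newcommand{\nss}[1]{\medskip\noindent\textbf{#1.}\par\nobreak\smallskip}

\begin{document}
\title{Hyperplane unknotting without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We classify the smooth laminations of $\R^m$ by closed hyperplanes for $m\ge4$, and find how much of the classification survives for $m=3$. The starting point is the theorem of J.C.~Cantrell and J.R.~Stallings \cite{Ca,St} that a hyperplane in $\R^m$ is unknotted when $m\ne3$ (see \cite{CG} for a recent proof). J.S.~Calcut, H.C.~King and L.C.~Siebenmann \cite{CKS} call it the Hyperplane Linearization Theorem (=~HLT), and extend it to \emph{locally finite} families of disjoint hyperplanes. For $m\ge4$, their Multiple Hyperplane Linearization Theorem (=~MHLT) says that such a family is determined by its dual tree. It follows that the family is the product of $\R^{m-2}$ with a family of lines in the plane. At the other extreme, where the hyperplanes foliate $\R^m$, C.F.B.~Palmeira \cite{Pa} reached the same two conclusions with the leaf space in place of the tree.

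All manifolds and maps will be $C^\infty$. Manifolds are second countable and, with the exception of leaf spaces, Hausdorff. A \emph{hyperplane} in $\R^m$ is a submanifold that is a closed subset and is diffeomorphic to $\R^{m-1}$. Isotopy extension, general position, and uniqueness of disks, collars and tubes are used as in \cite{Hi}.

Our main result is the Lamination Classification Theorem (=~LCT, Theorem~\ref{t:LCT}): \emph{for $m\ge4$, every lamination of $\R^m$ by hyperplanes is determined by its leaf space.} The smooth MHLT and Palmeira's theorem are, in these dimensions, its two extreme cases. There is no restriction on how the leaves accumulate. In particular they may fold back, so that arbitrarily short transversals meet one leaf many times. Folding occurs in neither of the earlier settings, and it can destroy the product structure (Example~\ref{e:K5}).

The Lamination Product Theorem (=~LPT, Theorem~\ref{t:LPT}) treats laminations without folding, which we call \emph{regular}. For $m\ge4$ they are all products. For $m=3$ they are products exactly when every \emph{finite} set of leaves is unknotted, and in that case they are again classified by their leaf spaces. Neither hypothesis can be dropped from this classification (Section~\ref{s:examples}).

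The closest earlier results in dimension $3$ are the following. D.~Gabai and W.H.~Kazez \cite{GK} obtained a topological product structure for the lifts of essential laminations of closed $3$-manifolds. Calcut, Metcalf-Burton, Richard and Solus \cite{CMRS} noted that \emph{unknotted} locally finite families of planes are classified by trees, and constructed knotted triples whose pairs are unknotted. Palmeira stated his theorem for $m=3$ too, but T.~Tsuboi has pointed out that the proof relies on a false statement about infinite braids, and has asked for another argument \cite[Question~2.18]{NY}. We supply one for smooth foliations (Theorem~\ref{t:palmeira}).

Unlike \cite{CKS}, we work only in the smooth category. We do not prove the topological or piecewise linear analogues of our theorems.

Section~\ref{s:lam} gives the definitions and states the two theorems. Sections~\ref{s:slides} and~\ref{s:spines} develop the tools, and Section~\ref{s:LCT} proves the LCT. Section~\ref{s:three} extends the MHLT to dimension $3$, Section~\ref{s:fol} treats foliations, and Section~\ref{s:LPT} combines the two to prove the LPT. A reader interested only in Tsuboi's question can pass from Section~\ref{s:lam} directly to Section~\ref{s:fol}.

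\section{Laminations and Their Leaf Spaces}\label{s:lam}

Throughout, $M$ and $M'$ are copies of $\R^m$, $k=m-1$, and $D$ is the closed unit disk of $\R^k$. Every hyperplane separates $M$ into two \dfb{sides}.

Let $\Lambda$ be a nonempty family of disjoint hyperplanes in $M$, called \dfb{leaves}, whose union $|\Lambda|$ is closed. The components of $M-|\Lambda|$ are the \dfb{regions}. Leaves and regions together are the \dfb{fibers}. Write $X$ for the set of fibers and $p:M\to X$ for the projection.

A \dfb{chart} is an open embedding $\phi:\R^k\times J\to M$, with $J$ an open interval, such that $p\phi(x,t)$ does not depend on $x$. The path $\sigma(t)=p\phi(x,t)$ is its \dfb{trace}. We call $\Lambda$ a \dfb{lamination by hyperplanes} if charts cover $|\Lambda|$. This is the usual notion of smooth lamination, with the requirement that each leaf be a hyperplane.

We often identify a chart with its image, and call $t$ the vertical coordinate. Let $C\subset J$ be the closed set where $\sigma(t)$ is a leaf. For each leaf $L$, the set $\sigma^{-1}(L)$ is closed and discrete in $J$, since $L$ is a closed submanifold. A \dfb{gap} is a component of $J-C$, or its product with $\R^k$. The \dfb{cells} of the chart are the gaps and the levels $\R^k\times c$, $c\in C$. Thus the cells are the components of the intersections of the chart with fibers, and \emph{each cell is convex}. A \dfb{box} is a subset $D\times[a,b]$ of a chart. A path is \dfb{transverse} if it is transverse to each leaf that it meets.

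The \dfb{leaf space} of $\Lambda$ is the set $X$ together with its traces. An \dfb{isomorphism} of leaf spaces is a bijection $\theta:X\to X'$, taking leaves to leaves and regions to regions, such that through each leaf of $\Lambda$ there passes a trace $\sigma$ for which $\theta\sigma$ is a trace of $\Lambda'$. For locally finite families this is an isomorphism of dual trees. For foliations it is a diffeomorphism of the usual leaf spaces. Any diffeomorphism carrying $\Lambda$ to $\Lambda'$ induces an isomorphism.

\begin{theorem}[Lamination Classification Theorem (=~LCT)]\label{t:LCT}
Let $\Lambda$ and $\Lambda'$ be laminations of $\R^m$ by hyperplanes, $m\ge4$. Every isomorphism of their leaf spaces is induced by an orientation preserving diffeomorphism of $\R^m$ carrying $\Lambda$ to $\Lambda'$.
\end{theorem}

We recall some terms from \cite{CKS}. A \dfb{multiple hyperplane} is a locally finite family of disjoint hyperplanes. A \dfb{gasket} is a manifold diffeomorphic to the closure of a region of a locally finite family of disjoint hyperbolic hyperplanes in hyperbolic space. In the Klein model such a closure is convex, and one sees that the product of a gasket with $\R$ is a gasket. A multiple hyperplane is \dfb{docile} if the closure of each of its regions is a gasket.

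Call $\Lambda$ \dfb{finitely unknotted} if all its finite subfamilies are docile. A chart or trace is \dfb{regular} if it meets each leaf in at most one level, and $\Lambda$ is \dfb{regular} if such charts cover $|\Lambda|$.

\begin{theorem}[Lamination Product Theorem (=~LPT)]\label{t:LPT}
For a lamination $\Lambda$ of $\R^m$ by hyperplanes, $m\ge3$, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is regular and, if $m=3$, finitely unknotted.
\item $\Lambda$ is part of a smooth foliation of $\R^m$ by hyperplanes.
\item $(\R^m,\Lambda)$ is diffeomorphic to $(\R^2,\lambda)\times\R^{m-2}$ for some regular lamination $\lambda$ of the plane by closed lines.
\end{enumerate}
If $\Lambda$ and $\Lambda'$ both satisfy these conditions, the conclusion of the LCT holds for $m=3$ as well.
\end{theorem}

We use the following published results. The numbering is that of the arXiv version of \cite{CKS}.
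\begin{enumerate}
\item[(F1)] For $m\ge4$, each hyperplane is carried to a linear one by a diffeomorphism of $\R^m$ \cite[Theorem~7.3]{CKS}.
\item[(F2)] For $m\ne3$, each multiple hyperplane is docile \cite[Theorem~9.2]{CKS}.
\item[(F3)] A surface with interior $\R^2$, whose boundary is a nonempty union of lines, is a gasket \cite[Corollary~9.3]{CKS}.
\item[(F4)] In dimensions $\ge3$, each bijection between the boundary components of two gaskets is induced by a diffeomorphism \cite[Corollary~4.5]{CKS}.
\item[(F5)] A submersion onto an interval, all of whose fibers are diffeomorphic to $\R^n$, is a trivial bundle \cite[Corollary~31]{Me}.
\end{enumerate}

\section{Slides, Charts and Regions}\label{s:slides}

A \dfb{slide} is the time one map of a compactly supported, time dependent vector field on $M$ that is tangent to every leaf. Slides form a group and preserve every fiber.

\begin{lemma}[Isotopy Extension]\label{l:ext}
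Each of the following extends to an isotopy by slides, supported at each time as near as we please to the set that is moving.
\begin{enumerate}
\item[(a)] A compactly supported isotopy of a fiber.
\item[(b)] An isotopy of finitely many disjoint compact arcs, through transverse arcs, in which each point stays in its fiber.
\item[(c)] The germ, along a compact set, of an isotopy of an open subset of $M$ in which each point stays in its fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Vector fields tangent to the leaves can be cut off and patched by partitions of unity. So it suffices to extend the velocity field locally, near points of $|\Lambda|$. In case (a), take a chart meeting the leaf in one level, and extend independently of $t$. In case (b), take a chart in which the arc is a graph over the vertical axis, and extend independently of $x$; the vertical component vanishes for $t\in C$. In case (c) the field is already defined on an open set.
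\end{proof}

In particular, slides act transitively on each leaf.

\begin{lemma}[Chart Lemma]\label{l:chart}
Let $\sigma$ be a trace such that $\sigma(0)=L$ is a leaf.
\begin{enumerate}
\item[(a)] Each compact subset of $L$ lies in level $0$ of a chart with trace $\sigma$.
\item[(b)] Any other trace is a smooth reparametrization of $\sigma$ near a time at which it passes through $L$.
\item[(c)] Let $\alpha_0,\alpha_1$ be paths in a chart with trace $\sigma$, with $p\alpha_0=p\alpha_1$. Suppose that they are transverse to all levels, and are on level $0$ at the same time. Then they cross it in the same direction, and at every time they lie in the same cell.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), stretch level $0$ over the compact set by a compactly supported isotopy of $L\cong\R^k$, and extend this to a slide. For (b), use (a) to read the vertical axis of the other chart in a chart with trace $\sigma$.

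For (c), the vertical coordinates of the two paths differ by a diffeomorphism $\eta$ between intervals, with $\eta(0)=0$ and $\sigma\eta=\sigma$. It is increasing, since $\sigma(t)$ and $\sigma(-t)$ lie on opposite sides of $L$ for small $t$. Suppose $\eta(c)\ne c$ for some $c\in C$, say $c>0$. Then $\eta$ or $\eta^{-1}$ maps $[0,c]$ into $[0,c)$. The iterates of $c$ form an infinite subset of $[0,c]\cap\sigma^{-1}(\sigma(c))$, which is impossible. So $\eta$ fixes the points of $C$ in its domain and range, and therefore preserves cells.
\end{proof}

\begin{lemma}[Tubes]\label{l:tube}
For each transverse embedded arc $\gamma:[0,1]\to M$ there is an embedding $\phi:D\times[0,1]\to M$ with $\phi(0,t)=\gamma(t)$ and $p\phi(x,t)=p\gamma(t)$.
\end{lemma}

\begin{proof}
Patching the forms $\pm dt$ of charts gives a $1$-form along $\gamma$ that is positive on $\dot\gamma$ and annihilates the leaves. Frame its kernel. Extend the frame, as in Lemma~\ref{l:ext}(b), to vector fields $v_1,\dots,v_k$ tangent to the leaves. For small $\eps$, let $\phi(x,t)$ be the image of $\gamma(t)$ under the time one flow of $\eps\sum x_iv_i$.
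\end{proof}

The next lemma is the only place where the HLT enters the proof of the LCT.

\begin{lemma}[Regions]\label{l:region}
If $m\ge4$, each compact subset $K$ of a region $U$ lies in the interior of a smooth closed ball in $U$. Hence it lies in a chart contained in $U$.
\end{lemma}

\begin{proof}
Assume $K\neq\emptyset$. The frontier $F_0$ of $U$ is invariant under slides, so it is a union of leaves. For each such leaf $L$, let $V_L$ be the closed side of $L$ that misses $U$. The $V_L$ are disjoint, so there are only countably many.

Define closed sets $F_\alpha$ for all ordinals $\alpha$. Obtain $F_{\alpha+1}$ by deleting from $F_\alpha$ the leaves that are open in it, and take intersections at limit ordinals. If $F_\alpha\ne\emptyset$, then by Baire's theorem some leaf has an interior point in $F_\alpha$. By transitivity of slides, that leaf is open in $F_\alpha$. So $F_\alpha$ is eventually empty.

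Let $\alpha$ be least such that some smooth ball $Q\subset M$, with $K\subset\Int Q$, misses $F_\alpha$. By compactness, $\alpha$ is not a limit ordinal. Suppose $\alpha=\beta+1$. Then $Q$ meets only finitely many leaves of $F_\beta$, each of them open in $F_\beta$. If $L$ is one of these, then $V_L$ misses the closed set $K\cup(F_\beta-L)$. By (F1), $V_L$ is a standard half-space. So a diffeomorphism supported off that closed set pushes $Q$ out of $V_L$. Finitely many such pushes make $Q$ miss $F_\beta$, a contradiction. Thus $\alpha=0$, and the connected set $Q$ lies in $U$.
\end{proof}

\section{Spines}\label{s:spines}

In this section and the next, $m\ge4$. A \dfb{node} is a smooth compact $k$-disk in a leaf, or a smooth compact $m$-ball in a region. A \dfb{spine} is a set $\Sigma=Z\cup\Gamma$ such that:
\begin{enumerate}
\item $Z$ is a finite union of nodes lying in distinct fibers;
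\item $\Gamma$ is a finite union of transverse embedded compact arcs, which have their endpoints in $Z$ and are disjoint outside $Z$;
\item $\Gamma-Z$ misses every leaf that contains a node.
\end{enumerate}

\begin{proposition}[Shrinking to a Spine]\label{p:spine}
For each compact $K\subset M$ there are a spine $\Sigma$ and a bounded open ball $W(K)\supset K\cup\Sigma$ with this property: for every neighborhood $N$ of $\Sigma$, some slide supported in $W(K)$ carries $K$ into $N$.
\end{proposition}

\begin{proof}
For compact sets, write $A\searrow A'$ if slides, all generated within one compact set, carry $A$ into arbitrarily small neighborhoods of $A'$. This relation is transitive, and it holds when $A\subset A'$. We need $K\searrow\Sigma$.

Here is the basic move. In a chart, let $O=\Int(rD)\times(c,d)$, and suppose that $A$ misses $\partial(rD)\times(c,d)$. Then
\begin{equation}\label{e:move}
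A\searrow (A-O)\ \cup\ \bigl(0\times[c,d]\bigr)\ \cup\ \bigl(rD\times\{c,d\}\bigr).
\end{equation}
To see this, flow for a long time along the horizontal field $-\beta(x,t)x$, where $\beta\geq0$ is positive exactly on $O$. The points of $A\cap O$ at heights near $c$ or $d$ stay near the two faces. The others form a compact subset of $O$, which converges uniformly to the axis.

Call $Z\cup\Gamma$ a \emph{prespine} if $Z$ is a finite union of compact sets, each lying in one fiber, and $\Gamma$ satisfies (2). Every prespine lies in a spine. Indeed, in each region concerned we enclose the compact sets in a ball, by Lemma~\ref{l:region}. In each leaf $L$ concerned we enclose them, together with the finite set $\Gamma\cap L$, in a disk.

By Lemma~\ref{l:chart}(a), each leaf $L$ meeting $K$ has a chart with $K\cap L\subset\Int D\times0$. A thin box $D\times[a,b]$ about level $0$ then has $\partial D\times[a,b]$ disjoint from $K$. Choose finitely many such boxes $E_1,\dots,E_n$ whose interiors cover $K\cap|\Lambda|$, and put $K_i=K-\bigcup_{j\le i}\Int E_j$. We show by induction that $K\searrow K_i\cup\Sigma_i$ for a prespine $\Sigma_i=Z_i\cup\Gamma_i$, starting from $\Sigma_0=\emptyset$.

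Write $E_{i+1}=D\times[a,b]$, and choose $r_0<1$ with $K\cap E_{i+1}\subset r_0D\times[a,b]$. Give each $t\in[a,b]$ a closed interval $I_t$ centered at $t$, as follows. If $t\notin C$, let $I_t$ miss $C$. If $t\in C$, then $\Gamma_i$ meets $D\times t$ in a finite set, so we can choose $r_t\in(r_0,1)$ such that $\Gamma_i$ misses $\partial(r_tD)\times t$. Then take $I_t$ so short that, within $D\times I_t$,
\begin{itemize}
\item $\Gamma_i$ is transverse to all levels and misses $\partial(r_tD)\times I_t$;
\item $Z_i$ meets no level other than $t$.
\end{itemize}
By compactness, $[a,b]$ can be divided into finitely many intervals $[c,d]$, each lying in some $I_t$ with $t\in\{c,d\}$.

If $t\notin C$, then $D\times[c,d]$ is a compact subset of a region, and we add it to $Z_i$. If $t\in C$, we apply \eqref{e:move} with $r=r_t$, adding the two faces to $Z_i$ and the axis to $\Gamma_i$. The old arcs enter $O$ only through the faces, and do so transversally. So what remains of them is a finite union of arcs and points that end in the enlarged $Z_i$. These operations take place over disjoint intervals $(c,d)$ and do not interfere with one another. They produce $\Sigma_{i+1}$.

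Finally, $K_n$ is a compact subset of $M-|\Lambda|$. It is thus a finite union of compact subsets of regions, and $K_n\cup\Sigma_n$ is a prespine.
\end{proof}

\section{Proof of the Lamination Classification Theorem}\label{s:LCT}

Identify $X'$ with $X$ by the given isomorphism. An embedding $f$ of an open subset of $M$ into $M'$ is \dfb{admissible} if it preserves orientation and $p'f=p$. We seek an admissible diffeomorphism $M\to M'$.

By Lemma~\ref{l:chart}(a), a compact subset of a leaf lies in a chart whose trace is also a trace of $\Lambda'$. After a reflection of $\R^k$ if necessary, the map between the two charts is admissible. A ball in a region embeds in the corresponding region. So admissible embeddings exist near every node, and near every point.

\nss{Lifting a Spine}

Let $\Sigma=Z\cup\Gamma$ be a spine. Since the nodes lie in distinct fibers, there is an admissible embedding $f_0$ of a neighborhood of $Z$. Fix any such $f_0$. A \dfb{lift} is a map $\alpha:\Sigma\to M'$, with $p'\alpha=p$, that equals $f_0$ near $Z$ and is smooth and transverse on each arc. A lift is \dfb{embedded} if it is injective and immerses each arc.

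Given finitely many lifts, $T$ will denote a union of finitely many disjoint compact arcs in $\Gamma-Z$, so large that the lifts equal $f_0$ near the closure of $\Sigma-T$.

\begin{lemma}\label{l:lift}
Embedded lifts exist. Any two are joined by a smooth homotopy through embedded lifts that is stationary near $Z$.
\end{lemma}

\begin{proof}
\emph{Step 1: Lifts and homotopies.} Let $\alpha_0,\alpha_1$ be transverse paths in $M'$, defined near $t_0$, with $p'\alpha_0=p'\alpha_1$. By Lemmas~\ref{l:chart}(a) and~\ref{l:region}, the points $\alpha_0(t_0)$ and $\alpha_1(t_0)$ lie in one cell of some chart. By Lemma~\ref{l:chart}(c), $\alpha_0(t)$ and $\alpha_1(t)$ share a cell for all $t$ near $t_0$. Hence any convex combination $(1-\mu(t))\alpha_0(t)+\mu(t)\alpha_1(t)$ has the same projection to $X$. It is also transverse. For when it is on a leaf, the vertical coordinates $\eta_0,\eta_1$ of the two paths are equal, so its vertical derivative is $(1-\mu)\dot\eta_0+\mu\dot\eta_1$, and $\dot\eta_0,\dot\eta_1$ have the same sign. The same applies to two compact families of paths, since any compact subset of a fiber lies in one cell of a chart.

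Lifts exist locally. Subdivide $T$, and join the local lifts near the subdivision points by convex combinations, using $f_0$ near $\partial T$. This gives a lift. Likewise, two lifts are locally joined by linear homotopies in charts. Join these homotopies near the subdivision points, using the stationary homotopy near $\partial T$. This gives a homotopy $H_s$ through lifts.

\emph{Step 2: General position.} Suppose that $H_0$ and $H_1$ are embedded. We alter $H$ on the interior of $[0,1]\times T$ to make every $H_s$ embedded. The same argument without the parameter $s$ makes a single lift embedded. Note that any alteration within a region is allowed, as is any horizontal alteration within a chart.

First, we make $H([0,1]\times T)$ miss $f_0(Z)$. It misses the disk nodes by condition (3) on spines. Let $Q$ be the image of a ball node. The boundary of $[0,1]\times T$ is mapped off a slightly larger ball $Q^+$ in the same region. Perturb $H$ to miss the center of $Q$. Then compose $H|[0,1]\times T$ with a diffeomorphism, supported in $Q^+$, that expands a tiny central ball over $Q$.

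Second, we make each $H_s$ immerse the arcs. By transversality, this can fail only on a compact set that is mapped into regions. There a generic perturbation suffices, because $2<m$.

The triples $(s,y,z)$ with $y\ne z$ and $H_s(y)=H_s(z)$ now form a compact set. For each of them $0<s<1$ and $y,z\notin Z$, and we may assume $y\in\Int T$. Suppose the double point is on a leaf. In a small chart, write the first branch as $(\xi(s,y),\eta(s,y))$ and the second as a graph $x=\zeta(s,t)$. The nearby double points are the zeros of
\[
(s,y)\longmapsto \xi(s,y)-\zeta\bigl(s,\eta(s,y)\bigr)\in\R^k .
\]
Since $2<k$, this map omits arbitrarily small values. So a small horizontal translation of the first branch, cut off by a bump function in $(s,y)$, removes all double points from a fixed compact neighborhood of the triple. If the double point is in a region, a small translation in $\R^m$ does the same, since $3<m$. Finitely many such neighborhoods cover the set of triples. We treat them in turn, making each perturbation so small that it creates no double points outside these neighborhoods or in those already treated.
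\end{proof}

\nss{Existence and Uniqueness on Compact Sets}

We shall meet maps $h$, defined near part of the axis of a tube $D\times[0,1]$, that fix the axis pointwise and preserve fibers and orientation. Such a map preserves cells near the axis, because cells are components of fibers. Its derivative at $(0,t)$ has the form
\begin{equation}\label{e:jet}
\begin{pmatrix}A(t)&0\\ *&1\end{pmatrix},\qquad A(t)\in\GL_k^+ .
\end{equation}
Put $h_A(x,t)=(A(t)x,t)$. Any convex combination of $h$ and $h_A$, even with variable coefficients, again fixes the axis, preserves cells, and has derivative of the form \eqref{e:jet} along the axis.

\begin{proposition}[Existence]\label{p:exist}
Every compact subset of $M$ has a neighborhood that embeds admissibly in $M'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:spine}, it suffices to treat a spine. Choose $f_0$ and an embedded lift $\alpha$. For each component $\gamma$ of $T$, choose like-oriented tubes about $\gamma$ and $\alpha\gamma$ by Lemma~\ref{l:tube}. They have the same trace. In these coordinates $f_0$ is a map $h$ as above, defined near the two ends of the axis. Extend $A(t)$ to a path in $\GL_k^+$ over $[0,1]$. Interpolate between $h$ near the ends and $h_A$ in the middle.

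Together with $f_0$, these maps form an immersion of a neighborhood of $\Sigma$ that preserves orientation and fibers. It extends the injective map $\alpha$, so it embeds a smaller neighborhood.
\end{proof}

\begin{proposition}[Uniqueness]\label{p:unique}
Let $K\subset M$ be compact, and let $f,g:W(K)\to M'$ be admissible. Then $\psi f=g$ on $K$ for some slide $\psi$ of $\Lambda'$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the spine of Proposition~\ref{p:spine}. We compose $f$ with slides until $f=g$ near $\Sigma$. Since $W(K)$ is simply connected, the derivatives $df,dg:W(K)\to\GL_m^+$ lift to the universal cover of $\GL_m^+$, which is a double cover. Fix such lifts, and let that of $df$ follow $f$ continuously as $f$ moves.

\emph{Step 1: Nodes.} The nodes lie in distinct fibers, so each can be moved without disturbing the others. For a ball node, the disk theorem in the corresponding region makes $f=g$ near it.

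For a disk node, read $f$ and $g$ in charts with the same trace. Both preserve the vertical direction, by Lemma~\ref{l:chart}(c), so they orient the disk alike. By the disk theorem and Lemma~\ref{l:ext}(a), we can make $f=g$ on a slightly larger disk in the leaf. Now $g^{-1}f$ fixes that disk. By Lemma~\ref{l:chart}(c), near the node it preserves cells and has positive vertical derivative. The linear homotopy from $g^{-1}f$ to the identity is therefore an isotopy near the node, and it preserves cells. By Lemma~\ref{l:ext}(c), we can make $f=g$ near the node.

\emph{Step 2: Twists.} Near each node, the lifts of $df$ and $dg$ either agree or differ by the deck transformation. In the second case, rotate the image of the node horizontally through $2\pi$ in a chart, damping the angle to zero away from it. This leaves $f$ unchanged near all nodes, and changes the lift near that node only. So we may assume that the lifts agree near $Z$.

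\emph{Step 3: Arcs.} The maps $f|\Sigma$ and $g|\Sigma$ are embedded lifts of the spine, with $f_0=g$. By Lemmas~\ref{l:lift} and~\ref{l:ext}(b), an isotopy by slides that is stationary near $g(Z)$ makes $f=g$ on $\Sigma$.

\emph{Step 4: Tubes.} Choose $T$ so large that $f=g$, and the lifted derivatives agree, near the closure of $\Sigma-T$. In a tube about a component of $T$, the map $h=g^{-1}f$ fixes the axis and is the identity near its ends. The loop $(dg)^{-1}df$ along the axis lifts to a loop, so it is null-homotopic in $\GL_m^+$. Passing to tube coordinates conjugates it by a path of matrices, so the loop \eqref{e:jet} is null-homotopic too. As $k\ge3$, the map $\pi_1\GL_k^+\to\pi_1\GL_m^+$ is an isomorphism. Hence the loop $A$ is null-homotopic.

Deform $h$ linearly to $h_A$, and then contract $A$, keeping everything fixed near the ends. This is an isotopy of a neighborhood of $\Sigma$ that preserves fibers. By Lemma~\ref{l:ext}(c), we obtain $f=g$ on a neighborhood $N$ of $\Sigma$.

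To conclude, take a slide $\chi$ supported in $W(K)$ with $\chi(K)\subset N$. Extended by the identity, $f\chi f^{-1}$ and $g\chi g^{-1}$ are slides of $\Lambda'$. On $K$ we have $(g\chi g^{-1})^{-1}(f\chi f^{-1})f=g$.
\end{proof}

\nss{Passage to the Limit}

\begin{proof}[Proof of the LCT (Theorem~\ref{t:LCT})]
We construct compact sets $K_n$ and $K'_n$ whose interiors exhaust $M$ and $M'$. We also construct admissible embeddings $f_n$ into $M'$ and $g_n$ into $M$, defined near the closures of $W(K_n)$ and $W(K'_n)$, such that
\begin{align*}
f_n(K_n)&\subset K'_n, & g_nf_n&=\mathrm{id}\ \text{ on }K_n,\\
g_n(K'_n)&\subset K_{n+1}, & f_{n+1}g_n&=\mathrm{id}\ \text{ on }K'_n.
\end{align*}
Proposition~\ref{p:exist} provides $f_1$. Given $f_n$, choose a large $K'_n$ containing $f_n(W(K_n))$. By Proposition~\ref{p:exist}, there is an admissible $g$ defined near the closure of $W(K'_n)$. Apply Proposition~\ref{p:unique} to $gf_n$ and the inclusion of $W(K_n)$ in $M$. It gives a slide $\psi$ with $\psi gf_n=\mathrm{id}$ on $K_n$. Put $g_n=\psi g$. The construction of $f_{n+1}$ from $g_n$ is symmetric.

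On $K_n$ we have $f_{n+1}=f_{n+1}g_nf_n=f_n$, and similarly $g_{n+1}=g_n$ on $K'_n$. The limits are mutually inverse admissible diffeomorphisms.
\end{proof}

\begin{remark}
This last step is a classical infinite process, in the tradition of \cite{Br,St}. The idea that unknotting hyperplanes reduces to unknotting $1$-dimensional objects comes from \cite{CKS}, where those objects are rays.
\end{remark}

\section{Multiple Hyperplanes in Dimension 3}\label{s:three}

We first record two standard facts about arcs in $3$-manifolds.

\begin{lemma}\label{l:braid}
Let $R$ be a $3$-dimensional gasket, or $S^2\times[0,1]$, or $S^2\times[0,\infty)$. Let $\tau$ be a finite nonempty union of disjoint, properly embedded arcs or rays in $R$. In the spherical cases, assume that there are at least two, each running from one end of $R$ to the other.
\begin{enumerate}
\item[(a)] Let $P\subset R$ be a closed plane, or in the spherical cases a sphere, that is a boundary component or lies in the interior. If $P$ meets each component of $\tau$ once and transversally, then $\pi_1(P-\tau)\to\pi_1(R-\tau)$ is injective.
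\item[(b)] Let $R=F\times[0,1]$ with $F=S^2$ or $\R^2$, and let the arcs run from bottom to top. If $\pi_1(F\times0-\tau)\to\pi_1(R-\tau)$ is onto, then $(R,\tau)$ is diffeomorphic to $(F,\text{points})\times[0,1]$. When $F=\R^2$, a diffeomorphism with compact support in $\Int R$ makes $\tau$ transverse to all levels.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, the loop theorem gives an essential simple curve in $P-\tau$ that bounds a disk in $R-\tau$. With a disk in $P$, this disk forms a $2$-cycle that meets some component of $\tau$ once and, in the spherical cases, misses another. This is impossible mod $2$: a gasket is contractible, and in the spherical cases the components of $\tau$ are homologous.

For (b), remove open tubes about $\tau$, and replace $\R^2$ by a large disk. We get a compact irreducible $3$-manifold. Its bottom surface is neither a disk nor a sphere, and by (a) it carries the fundamental group isomorphically. By \cite[Theorem~10.2]{He}, such a manifold is the product of that surface with an interval. Now restore the tubes. When $F=\R^2$, make the resulting diffeomorphism of $(\text{disk})\times[0,1]$ level preserving near the boundary. Then undo it near the boundary by a level preserving diffeomorphism. This is possible because the group of diffeomorphisms of a $2$-disk fixing the boundary is connected.
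\end{proof}

\begin{theorem}[Finite Unknotting Criterion]\label{t:finite}
A finitely unknotted multiple hyperplane in $\R^3$ is docile.
\end{theorem}

\begin{proof}
Let $G$ be the closure of a region. We may assume that it has infinitely many boundary planes $L_i$. The closed side $V_i$ of $L_i$ away from $G$ is a half-space. View it as a regular neighborhood of a vertical ray $r_i\subset\Int V_i$.

Any finitely many of the $L_i$ bound a gasket, which we identify with a linear one. Since diffeomorphisms of $\R^2$ are isotopic to linear maps, this identification extends over the corresponding $V_i$ so that the $r_i$ become radial. Thus any finitely many of the rays can be made radial. It suffices to make them all radial at once. For then $G$ is a gasket by uniqueness of regular neighborhoods and of radial multirays, exactly as in the smooth proof of \cite[Theorem~9.2]{CKS}.

For a smooth ball $Q$, let $r_Q$ be the union of the finitely many rays that meet $Q$. Call $Q$ \emph{adapted} if there are at least two of them, each crosses $\partial Q$ once and transversally, and
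\[
(\R^3-\Int Q,\ r_Q-\Int Q)\cong(S^2,\text{points})\times[0,\infty).
\]
Every compact set $K$ lies inside an adapted ball. To see this, enlarge $K$ to meet two rays, make the rays that meet $K$ radial, and take a large round ball $Q_0$. Only finitely many other rays meet $Q_0$. A diffeomorphism $h$, supported near their initial segments and away from $K$ and the remaining rays, shortens them until they miss $Q_0$. Then $h^{-1}(Q_0)$ is adapted.

Let $Q\subset\Int Q^+$ be adapted balls, and let $S=Q^+-\Int Q$. Consider
\[
\pi_1(\partial Q-r_Q)\to\pi_1(S-r_Q)\to\pi_1\bigl((\R^3-\Int Q)-r_Q\bigr).
\]
The composite is an isomorphism. The second map is injective, by Lemma~\ref{l:braid}(a) for $\partial Q^+$ and van Kampen's theorem. So the first is onto, and $(S,r_Q\cap S)$ is a product by Lemma~\ref{l:braid}(b). Any other ray that meets $S$ does so in an arc with one end on $\partial Q^+$ and the other end free. Shortening these arcs by an ambient isotopy makes them vertical too.

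Now exhaust $\R^3$ by adapted balls, and stack the product structures of the successive shells. All the rays become radial.
\end{proof}

The argument for a single shell is akin to the irreducibility of trivial blocks in \cite{CMRS}.

\section{Foliations by Hyperplanes}\label{s:fol}

\begin{lemma}\label{l:convex}
Let $O$ be a connected open union of fibers of a lamination $\Lambda$. Then $O$ meets each regular chart in $\R^k\times I$, where $I$ is an interval or is empty. If $\Lambda$ is regular, then $\overline O$ is a manifold with interior $O$, and its boundary is a locally finite union of leaves.
\end{lemma}

\begin{proof}
Suppose that two levels in $O$ have a level outside $O$ between them. Since $O$ is an open union of fibers, some level between them lies in a leaf outside $O$. The axis crosses this leaf exactly once, so the leaf separates $O$, a contradiction. The second statement is local, and follows from the first.
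\end{proof}

Now let $|\Lambda|=M$. The foliation is co-orientable and its leaves separate, so every chart is regular. The leaf space $B$ is thus a smooth $1$-manifold, possibly non-Hausdorff, and $p:M\to B$ is a submersion.

The next theorem is due to Palmeira \cite{Pa}, apart from the difficulty for $m=3$ mentioned in the introduction. Building $B$ one interval at a time is a classical device \cite{HR,Pa}. The point of our proof is that each step need respect only a compact set and \emph{finitely many} strands, so that no infinite braid arises.

\begin{theorem}\label{t:palmeira}
Let $p:M\to B$ and $p':M'\to B$ be foliations of $\R^m$ by hyperplanes with the same leaf space, $m\ge3$. There is an orientation preserving diffeomorphism $M\to M'$ over $B$. Moreover, $B$ is the leaf space of a foliation of $\R^2$ by closed lines.
\end{theorem}

\begin{proof}
An \emph{interval} in $B$ will mean an open subset diffeomorphic to $\R$. By (F5), $p$ and $p'$ are trivial over intervals. By Lemma~\ref{l:convex}, an interval meets any connected open set in a subinterval or not at all. So $B$ is an increasing union of connected open sets $B_n$, where $B_1$ is an interval and
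\[
B_{n+1}=B_n\cup J,\qquad J=(-1,1),\qquad B_n\cap J=(-1,0).
\]
Write $M_n$ and $M'_n$ for the preimages of $B_n$.

Fix $n$. Choose $\eps$ so that $[-\eps,0)$ is contained in, or disjoint from, each of the finitely many intervals that form $B_n$. The closure of $[-\eps,0)$ in $B_n$ then adds only finitely many points $b_1,\dots,b_s$, where possibly $s=0$. Each $b_j$ is the limit as $t\to0^-$ in some interval $J_j\subset B_n$ containing $[-\eps,0)$. Put $b_0=0$ and $J_0=J$.

\begin{assertion}\label{a:extend}
Let $f:M_n\to M'_n$ be an orientation preserving diffeomorphism over $B_n$, and let $K'\subset M'_n$ be compact. There is a diffeomorphism $M_{n+1}\to M'_{n+1}$ over $B_{n+1}$ that preserves orientation and agrees with $f$ on $f^{-1}(K')$.
\end{assertion}

To prove this, trivialize $p$ over each $J_j$. Trivialize $p'$ over $J$, with the same orientation as $p$. For $t\in[-\eps,0)$, let $D_j(t)\subset p^{-1}(t)$ be the parametrized disk of radius $r(t)$ in the $j$th trivialization. Let $D'_0(t)\subset p'^{-1}(t)$ be the disk of the same radius. We require:
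\begin{itemize}
\item the disks $D_0(t),\dots,D_s(t)$ are disjoint;
\item $D'_0(t)$ misses $f(D_j(t))$ for $j\ge1$;
\item $K'\cap p'^{-1}(t)\subset\bigcup_{j\ge1}f(D_j(t))$.
\end{itemize}
For any large constant radius, these hold for $t$ near $0$. The first two hold because the disks converge to compact subsets of distinct leaves, and the third because $K'$ is compact. So, after decreasing $\eps$, they hold for a smooth radius $r(t)$ that tends to $\infty$ slowly enough as $t\to0^-$.

In the trivialization of $p'$ we now have a moving family of disjoint disks $f(D_0(t)),\dots,f(D_s(t))$ in $\R^k$. Since $k\ge2$, the complement of the last $s$ disks is connected. By isotopy extension and the disk theorem, there is therefore a smooth family $e(t)$ of parametrized disks in that complement, equal to $f(D_0(t))$ for $t$ near $-\eps$ and to $D'_0(t)$ for $t\ge-\eps/2$.

Extend the two motions
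\[
\bigl(fD_0(t),fD_1(t),\dots,fD_s(t)\bigr)\quad\text{and}\quad\bigl(e(t),fD_1(t),\dots,fD_s(t)\bigr)
\]
to ambient isotopies $a_t$ and $a'_t$ of $\R^k$, for $-\eps\le t<0$, which agree for $t$ near $-\eps$. Put $h_t=a'_ta_t^{-1}$. Then $h_t$ is the identity for $t$ near $-\eps$. It is the identity on $f(D_j(t))$ for $j\ge1$, and it takes $f(D_0(t))$ to $e(t)$.

Extend $h$ by the identity over the rest of $M'_n$. Because $r(t)\to\infty$, the extension is the identity near every point over $b_1,\dots,b_s$. So it is a diffeomorphism, and it fixes $K'$. In the trivializations over $J$, the map $hf$ is the identity on $D_0(t)$ for $t\ge-\eps/2$. Again because $r(t)\to\infty$, it extends smoothly by the identity over $[0,1)$. This proves Assertion~\ref{a:extend}.

Choose increasing compact sets $K_n\subset M_n$ and $K'_n\subset M'_n$ whose interiors exhaust $M$ and $M'$. Starting over $B_1$, obtain $f_{n+1}$ from $f_n$ by Assertion~\ref{a:extend}, with $K'=f_n(K_n)\cup K'_n$. The $f_n$ and their inverses stabilize on compact sets, and the limit is the required diffeomorphism.

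For the last statement, we build simply connected surfaces $\Omega_n$ that submerse onto $B_n$ with lines as fibers. Start with $\Omega_1=\R\times B_1$. Trivialize $\Omega_n$ over $(-1,0)$, and attach $\R\times J$ by the map $(x,t)\mapsto(x+\nu(t),t)$, $t<0$. Choose $\nu$ so that, for $t$ near $0$, the image of $\{|x|\le1/|t|\}$ misses the segments of radius $1/|t|$ in fixed trivializations over $J_1,\dots,J_s$. Then no sequence converges both to a point over $0$ and to a point over some $b_j$, $j\geq1$. So the result $\Omega_{n+1}$ is Hausdorff. It is simply connected by van Kampen's theorem. The union of the $\Omega_n$ is a noncompact simply connected surface, hence a plane.
\end{proof}

\section{Proof of the Lamination Product Theorem}\label{s:LPT}

Condition (2) of Theorem~\ref{t:LPT} implies (3): by Theorem~\ref{t:palmeira}, the foliation is the product of a planar foliation with $\R^{m-2}$. Condition (3) implies (1), by (F2) in dimension $2$.

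From now on, assume (1). By (F2) and Theorem~\ref{t:finite}, every multiple hyperplane contained in $\Lambda$ is docile. Hence each set $\overline O\neq M$ as in Lemma~\ref{l:convex} is a gasket. In particular, this is so for the closure of each region. We shall construct from $X$ a $1$-manifold $B$, and then a foliation with leaf space $B$ that contains $\Lambda$.

\nss{Resolving the Leaf Space}

A \dfb{resolution} of $X$ is a connected $1$-manifold $B$, possibly non-Hausdorff, with a surjection $\pi:B\to X$ such that:
\begin{enumerate}
\item[(R1)] Each leaf has one preimage, which we identify with the leaf. The preimage of each region $U$ is an open interval $I_U$.
\item[(R2)] $B$ is covered by open intervals $\kappa:J\to B$ for which $\pi\kappa$ is a regular trace. As $t$ tends, within a gap belonging to $U$, to an endpoint of that gap in $J$, the point $\kappa(t)$ tends to an end of $I_U$.
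\end{enumerate}

\begin{lemma}\label{l:resolve}
$X$ has a resolution. For any resolution there is a submersion $q$ from a neighborhood of $|\Lambda|$ to $B$ with $\pi q=p$.
\end{lemma}

\begin{proof}
The fibers on a trace have connected open union, by Lemma~\ref{l:chart}(a). So we can cover $X$ by a sequence of regular traces, each meeting an earlier one. By Lemma~\ref{l:convex}, a regular trace meets each region in at most one gap. Thus the domain of the first trace resolves its image.

Suppose that $B_n$, a union of finitely many intervals $\kappa_i$, resolves the union of the first $n$ traces. Let $\sigma:J\to X$ be the next trace. By Lemma~\ref{l:convex}, $\sigma^{-1}(\pi B_n)$ is an open interval. Suppose that its upper endpoint $b$ lies in $J$; the lower endpoint is treated in the same way. We attach $J\cap(b-\eps,\infty)$ to $B_n$ by an embedding $e:(b-\eps,b)\to B_n$ with $\pi e=\sigma$. There are two cases.

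If $b$ is the upper endpoint of a gap, belonging to $U$, let $e$ be a diffeomorphism onto an end of $I_U$, with $e(t)$ tending to that end as $t\to b$.

Otherwise, choose $b-\eps\in C$ so that $\sigma[b-\eps,b)$ lies in the image of a single $\pi\kappa_i$. This is possible because each of these finitely many images meets $\sigma$ in an interval. By Lemma~\ref{l:chart}(b), near each point of $C\cap[b-\eps,b)$ the trace $\sigma$ is a reparametrization of $\pi\kappa_i$. These local reparametrizations agree on $C$. They all have the same direction, since both traces list the leaves in the order determined by separation. Patch them by a partition of unity in the coordinate of $\kappa_i$. This defines $e$ near $C$, with nonzero derivative. In each of the remaining gaps, which form a locally finite family, extend $e$ to a diffeomorphism onto the corresponding gap of $\kappa_i$.

In both cases (R1) and (R2) persist. The union of the $B_n$ is a resolution.

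In a chart with trace $\pi\kappa$, the map $(x,t)\mapsto\kappa(t)$ is a local choice of $q$. Any two choices agree on $|\Lambda|$. So, near the points of $|\Lambda|$ in that chart, any other choice takes values in $\kappa(J)$, and we can form convex combinations in the coordinate of $\kappa$. These satisfy $\pi q=p$, because $\pi\kappa$ has connected point preimages. They are submersions along $|\Lambda|$, by Lemma~\ref{l:chart}(c). Patch in this way, one chart at a time, over a locally finite cover of $|\Lambda|$.
\end{proof}

\nss{Filling the Regions}

Fix $B$ and $q$. For a region $U$, let $B_U\subset B$ consist of $I_U$ and the boundary leaves of $U$. A \dfb{system} in $\overline U$ is a finite, possibly empty, union of disjoint boxes $D\times[a,b]\subset\overline U$ such that:
\begin{itemize}
\item all the boxes join the same two boundary leaves $P^-$ and $P^+$;
\item on each box $q$ is defined, depends only on $t$, and maps $[a,b]$ diffeomorphically onto $I_U\cup\{P^-,P^+\}$;
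\item if $m=3$ and $\tau\ne\emptyset$ is the union of the axes, then $\pi_1(P^--\tau)\to\pi_1(\overline U-\tau)$ is onto.
\end{itemize}

\begin{lemma}\label{l:fill}
Given a system in $\overline U$, there is a submersion $\overline U\to B_U$, with all fibers diffeomorphic to $\R^k$, that agrees with $q$ near $\partial\overline U$ and on the system.
\end{lemma}

\begin{proof}
Number the boundary leaves $L_j$. Consider the open subset
\[
G=(\R\times I_U)\ \cup\ \bigcup_j\,(2j,2j+1)\times\{L_j\}
\]
of $\R\times B_U$. It is a Hausdorff surface by (R2), and a gasket by (F3). By (F4), $\overline U\cong G\times\R^{m-2}$, with boundary components corresponding as labeled. Projection gives a submersion $q_0:\overline U\to B_U$ with fibers $\R^k$. By uniqueness of collars, we may assume $q_0=q$ near $\partial\overline U$.

If the system is nonempty, identify $I_U\cup\{P^-,P^+\}$ with $[0,1]$, and parametrize the boxes by $q$. By (F5), $q_0$ identifies $S=U\cup P^-\cup P^+$ with $\R^k\times[0,1]$. The boxes are embedded in $S$, and preserve levels near their ends. A diffeomorphism with compact support in $\Int S$ makes their axes level preserving. This follows from general position if $m\ge4$, and from Lemma~\ref{l:braid}(b) if $m=3$. Now narrow the boxes away from their ends by an isotopy, and apply uniqueness of tubular neighborhoods relative to the ends. We obtain a diffeomorphism $h$, with compact support in $\Int S$, that makes the boxes themselves level preserving. Then $q_0h$ is as required.
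\end{proof}

The next lemma will make these fillings fit together smoothly.

\begin{lemma}\label{l:almost}
Let $K\subset M$ be compact. For all but finitely many regions $U$, the set $K\cap\overline U$ lies in a system.
\end{lemma}

\begin{proof}
Suppose that this fails for distinct regions $U_1,U_2,\dots$. Pass to a subsequence so that the nonempty compact sets $K\cap\overline U_i$ converge, in the Hausdorff metric, to a set $A\subset|\Lambda|$. Each $U_i$ meets a regular chart in at most one gap, and these gaps are disjoint. So $A$ meets each regular chart in at most one level. Hence $A$ lies in finitely many leaves $L_1,\dots,L_s$, and we may assume that it meets each of them.

By Lemma~\ref{l:chart}(a), there are disjoint thin boxes $E_j$ in regular charts, containing $A\cap L_j$ in the interior of level $0$. After a change of vertical coordinate, $q$ is given on $E_j$ by $\kappa_j(t)$, with $\kappa_j$ as in (R2). Pass to a further subsequence. Then $K\cap\overline U_i\subset\bigcup E_j$ for all $i$, and for each $j$ the boxes $\overline U_i\cap E_j$ converge monotonically to level $0$, say from below.

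The lower face of $\overline U_i\cap E_j$ lies in the unique boundary leaf $P_i^-$ of $U_i$ that separates $U_i$ from $U_{i-1}$. The upper face lies in the unique boundary leaf $P_i^+$ that separates $U_i$ from $U_{i+1}$. These leaves do not depend on $j$. (We discard the first term, and renumber, so that $P_1^-$ is defined.) So the boxes $\overline U_i\cap E_j$ satisfy the first two conditions for a system. If $m\ge4$, this is already a contradiction.

Let $m=3$. Let $R_i$ be the closed part of $M$ between $P_1^-$ and $P_i^-$, for $i\geq2$, and let $S_i$ be the closed part between $P_i^-$ and $P_i^+$. The closure $R$ of $\bigcup\Int R_i$ is a gasket, and its boundary contains $P_1^-,L_1,\dots,L_s$. Let $\tau$ be the union of the segments of the axes of the $E_j$ that run from $P_1^-$ to $L_j$. These are compact smooth arcs, properly embedded in a gasket, which we may take to be convex. So $\pi_1(R-\tau)$ is finitely generated.

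Each $P_i^\pm$ meets each arc once. By Lemma~\ref{l:braid}(a) and van Kampen's theorem, the groups $\pi_1(R_i-\tau)$ form an increasing chain of subgroups of $\pi_1(R-\tau)$. Their union is the whole group, so the chain stabilizes. Thus, for large $i$, the first factor of
\[
\pi_1\bigl((R_i\cup S_i)-\tau\bigr)=\pi_1(R_i-\tau)*_{\pi_1(P_i^--\tau)}\pi_1(S_i-\tau)
\]
is the whole amalgam. This forces $\pi_1(P_i^--\tau)\to\pi_1(S_i-\tau)$ to be onto. Finally, $S_i$ is obtained from $\overline U_i$ by attaching half-spaces along planes that miss $\tau$. Hence $\pi_1(\overline U_i-\tau)=\pi_1(S_i-\tau)$. The boxes therefore form a system for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of the LPT (Theorem~\ref{t:LPT}), concluded]
Enumerate the regions $U_i$. Choose compact sets $\emptyset=K_0\subset K_1\subset\cdots$ whose interiors exhaust $M$. Let $n(i)$ be the largest $n\le i$ for which $K_n\cap\overline U_i$ lies in a system. If there are infinitely many regions, then $n(i)\to\infty$ by Lemma~\ref{l:almost}. Fill $\overline U_i$ by Lemma~\ref{l:fill}, using such a system. Together with $q$ on $|\Lambda|$, the fillings define a map $\widehat q:M\to B$.

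On any $K_n$, the map $\widehat q$ equals $q$ except in finitely many regions, and in each of those it equals $q$ near the boundary. So $\widehat q=q$ near $|\Lambda|$. Hence $\widehat q$ is a smooth submersion, with $\pi\widehat q=p$, whose fibers are hyperplanes. This proves (2).

Suppose now that $\Lambda'$ also satisfies (1), and that $\theta:X\to X'$ is an isomorphism. By Lemma~\ref{l:chart}(b), the map $\theta\pi:B\to X'$ is a resolution, once the intervals in (R2) are taken short enough. So $\Lambda'$ too extends to a foliation with leaf space $B$. Theorem~\ref{t:palmeira} gives an orientation preserving diffeomorphism over $B$, and it induces $\theta$.
\end{proof}

\section{Sharpness of the Hypotheses}\label{s:examples}

The LCT fails for $m=2$, where cyclic orders are additional invariants \cite{CKS}. It fails for $m=3$ because a single plane can be knotted \cite{FA}. Nor is it enough, in the LPT or in Theorem~\ref{t:finite}, to test subfamilies of bounded size. For each $n\ge3$, the frames of Debrunner and Fox \cite{DF} give $n$ knotted rays of which any $n-1$ are unknotted, and the boundaries of their regular neighborhoods are planes with the same property (compare \cite{CMRS}).

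It remains to see that regularity is needed. We use the following construction. Let $V_1,V_2,\dots$ be a locally finite family of disjoint regular neighborhoods of rays in $\R^m$. Let $\rho:[0,1)\to\R^m$ be a proper ray that is transverse to each $\partial V_i$ and meets each finitely often. Choose an open tube $\R^k\times(0,1)$ about $\rho$, inside a properly embedded closed tube, in which every $\partial V_i$ is a union of levels. Attach $\R^k\times(0,2)$ along the open tube.

This adds to $\R^m$ a boundary component $L_\infty=\R^k\times1$ and then an external collar. So the result is again diffeomorphic to $\R^m$. The $\partial V_i$ and $L_\infty$ form a lamination of it by hyperplanes. The trace at $L_\infty$ records the order in which $\rho$ visits the $V_i$.

\begin{example}[A lamination that is not a product]\label{e:K5}
Let $m\ge3$. Divide the $V_i$ into groups of five. Let $\rho$ visit the groups in turn, running through each along an Euler circuit of the complete graph on five vertices. Suppose that the lamination were $\lambda\times\R^{m-2}$ for some planar lamination $\lambda$. By Lemma~\ref{l:chart}(b), a short transversal to the limit line of $\lambda$ would follow the same itinerary. It would join five disjoint half-planes in pairs by ten disjoint arcs lying outside them. This embeds the complete graph on five vertices in the plane, which is impossible.

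So the product corollary of the MHLT \cite[Corollary~9.4]{CKS} does not extend to all laminations, although for $m\geq4$ the classification does.
\end{example}

\begin{example}[Finite unknottedness does not suffice for $m=3$]\label{e:knot}
Let $\rho$ be a straight ray in $\R^3$. Let $r_i$ be a ray that crosses $\rho$ at two nearby points and then runs straight to infinity. Take these rays disjoint and locally finite, with the pairs of points occurring one after another along $\rho$. Let $V_i$ be a thin regular neighborhood of $r_i$, and let $\ell_i$ be the segment of $\rho$ between its two visits to $V_i$. The parts of $r_i$ and $\rho$ between the two crossings form a knot. Construct $\Lambda$ with all these knots trivial, and $\Lambda'$ with all of them trefoils. The two leaf spaces are isomorphic.

Both laminations are finitely unknotted. Indeed, any finitely many of the rays $\rho,r_1,r_2,\dots$ become disjoint and straight after shortening, and attaching $L_\infty$ has the same effect as deleting an open regular neighborhood of a tail of $\rho$.

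Suppose that a diffeomorphism carried $\Lambda$ to $\Lambda'$. It would preserve the only non-isolated leaf $L_\infty$. By Lemmas~\ref{l:ext} and~\ref{l:chart}, any two germs of transverse arcs at a leaf differ by a slide, up to parametrization. So we could assume that it carries a tail of $\rho$ to a tail of $\rho'$. For large $i$, it would then carry $V_i\cup\ell_i$ to some $V'_j\cup\ell'_j$. But the complement of the first set has fundamental group $\mathbb Z$, and the complement of the second has the trefoil group.
\end{example}

\end{document}
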